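\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}

\newtheorem{remark}[theorem]{Remark}

\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Traces Defining the Null Cone]
{Minimal Degree of the Traces Defining the Null Cone of
$n\times n$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{nd}$ be the algebra of invariants of $d$ matrices of size
$n\times n$ under simultaneous conjugation, over a field of
characteristic 0, $n,d\geq 2$. For large $d$ it needs generators of
degree quadratic in $n$. We prove that $C_{nd}$ is a finite module
over its subalgebra generated by the traces of degree $\leq k$ if and
only if $k\geq 2n-2$. Equivalently, $2n-2$ is the exact degree needed
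to define the null cone, and in this form the result holds in every
characteristic different from 2. More generally, in characteristic 0,
if a vector space of matrices of rank $\leq r$ generates a
nonnilpotent algebra, then some product of at most $2r$ of its
elements has nonzero trace. As an application we determine, up to a
bounded error, how many transpositions are needed to span the image
of the symmetric group in the endomorphisms of tensor space. The
proof is based on a divisibility property of the eigenvalues of
matrices over anticommuting Laurent polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ of characteristic 0 and integers $n,d\geq 2$. The
pure trace algebra $C_{nd}$ is the $K$-algebra generated by the traces
$\tr(X_{i_1}\cdots X_{i_k})$, where $X_1,\ldots,X_d$ are generic
$n\times n$ matrices. Its elements are exactly the polynomial
functions of $d$ matrices which are invariant under simultaneous
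conjugation. We write $U_k$ for the subalgebra generated by the
traces of degree $\leq k$. The book \cite{DF} may serve as a general
reference.

Two numbers control a description of $C_{nd}$ by generators and
relations. The first is the least $k$ with $U_k=C_{nd}$. By the
results of Razmyslov \cite{R} and Procesi \cite{P}, for large $d$ it
is the class of nilpotency $N(n)$ in the Nagata--Higman theorem. It
satisfies
\[
\frac{n(n+1)}{2}\leq N(n)\leq n^2.
\]
The lower bound is due to Kuzmin \cite{K} and the upper one to
Razmyslov; see \cite{G} for a recent improvement. The second number is
\[
\gamma(n,d)=\min\{k\mid C_{nd}\text{ is a finitely generated }
U_k\text{-module}\}.
\]
By a theorem of Hilbert, $\gamma(n,d)$ is also the least $k$ such that
the invariants of degree $\leq k$ define the null cone, i.e., the set
of $d$-tuples which can be simultaneously brought to strictly
triangular form. The generators of degree $\leq\gamma(n,d)$ suffice to
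build a homogeneous system of parameters, and all other generators
satisfy monic relations over them. The general degree bounds of
constructive invariant theory are expressed through this number, see
Derksen \cite{De}.

Explicit information about $C_{nd}$ is available for small $n$.
Teranishi \cite{T} constructed systems of parameters of $C_{32}$ and
$C_{42}$ from traces of degree $\leq 4$ and $\leq 6$, respectively.
Abeasis and Pittaluga \cite{AP} gave minimal generators of $C_{3d}$,
and Benanti and Drensky \cite{BD} determined the relations of lowest
degree between them. Complete presentations of $C_{33}$ and $C_{42}$
were obtained by Hoge \cite{H} and by Eshmatov, Garc\'{\i}a-Mart\'{\i}nez
and Turdibaev \cite{EGT}.

For arbitrary $n$, the estimates for $\gamma(n,d)$ which are better
than $n^2$ come from the length problem. If the products of length
$\leq\ell$ span the unital algebra generated by a tuple outside the
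null cone, then some product of length between 1 and $\ell+1$ has
nonzero trace. Hence the bounds of Pappacena \cite{Pp} and Shitov
\cite{S} give, respectively, $\gamma(n,d)=O(n^{3/2})$ and
$\gamma(n,d)\leq 2n\log_2n+4n+1$. Derksen and Makam \cite{DM2} used
length bounds in the same way for separating invariants. Recently
Vorotnikov, Glebskii, Shipova and Afanasev \cite{VGSA} have proved
that $\ell\leq 3n/\sqrt2-2$ for tuples which generate the full matrix
algebra. The conjecture of Paz \cite{Pz} predicts $\ell\leq 2n-2$.

In this paper we find the exact value of $\gamma(n,d)$. We prove that
\[
\gamma(n,d)=2n-2\quad\text{for all }n,d\geq 2.
\]
In elementary terms, {\it if all nonempty products of at most $2n-2$
elements of a set of $n\times n$ matrices have trace zero, then the set
generates a nilpotent algebra}, and this fails with $2n-3$ in place of
$2n-2$. The upper bound follows from a sharp estimate which does not
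involve $n$: for a vector space of matrices of rank $\leq r$, the
products of length $\leq 2r$ suffice. With all homogeneous invariants
instead of traces, both upper bounds and the value $2n-2$ remain valid
in odd characteristic. We derive consequences for the relations
between the generators of $C_{nd}$, for the action of the symmetric
group on tensor space, and for the joint spectral radius. The value of
$N(n)$, the maximal degree of the defining relations, and the
conjecture of Paz are not settled by our results.

The proof uses no length bound. Starting with a tuple
$a_1,\ldots,a_d$ outside the null cone, we form a nonnilpotent matrix
$\sum M_i\otimes a_i$, where the $M_i$ have a large size $m=2^q$. A
priori, the first nonzero coefficient of its characteristic polynomial,
after the leading one, may have degree $mn$. We choose the $M_i$ in an
algebra of anticommuting Laurent polynomials and show that then the
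leading terms of the dominant eigenvalues occur with multiplicities
divisible by $m/2$. This replaces $mn$ by $2n$, and a special choice of
the $M_i$ replaces $2n$ by $2r$.

The specialization of generic matrices to twisted Laurent series goes
back to Amitsur \cite{A}. The closest earlier use of it known to us is
by Reichstein and Youssin \cite{RY}, who showed that prescribed
coefficients of the characteristic polynomial cannot vanish together in
a generic division algebra. Divisibility arguments for the rank of
$\sum M_i\otimes a_i$ appear in the work of Ivanyos, Qiao and
Subrahmanyam \cite{IQS}, Derksen and Makam \cite{DM1}, and in
\cite{VGSA}. For the lower bound we use a known example.

\section{Preliminaries}

Unless stated otherwise, $K$ has characteristic 0. We call a tuple
$a=(a_1,\ldots,a_d)$ of $n\times n$ matrices {\it nilpotent} if it
generates a nilpotent algebra without unit. Equivalently, $a$ is
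conjugate to a tuple of strictly upper triangular matrices. Then the
closure of the orbit of $a$ contains 0, and all homogeneous invariants
of positive degree vanish at $a$. By the theorem of Levitzki, see
\cite{RR}, a semigroup of nilpotent matrices over any field is
simultaneously triangularizable. Hence, if $a$ is not nilpotent, then
some product $a_{i_1}\cdots a_{i_l}$ is not a nilpotent matrix.
Therefore the null cone consists exactly of the nilpotent tuples.

For a square matrix $X$ we define $\sigma_j(X)$ by
\[
\det(1-zX)=1+\sum_{j\geq 1}(-1)^j\sigma_j(X)z^j.
\]
If $j\geq 1$ is the least index with $\sigma_j(X)\not=0$, then the
Newton formulas give
\begin{equation}\label{Newton}
\tr(X^j)=(-1)^{j-1}j\,\sigma_j(X).
\end{equation}

We denote by $\omega$ and $U_k^+$ the augmentation ideals of $C_{nd}$
and $U_k$, and by $C_{nd}^{(N)}$ the homogeneous component of degree
$N$. The following is the criterion of Hilbert for our action.

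\begin{lemma}\label{Hilbert}
The algebra $C_{nd}$ is a finitely generated $U_k$-module if and only
if every $d$-tuple over the algebraic closure of $K$ at which all
traces of degree $1,\ldots,k$ vanish is nilpotent.
\end{lemma}

\begin{proof}
Let $C_{nd}$ be finite over $U_k$. Then every homogeneous $f\in\omega$
satisfies a monic equation with nonleading coefficients in $U_k^+$.
Hence $f$ vanishes wherever $U_k^+$ does. Conversely, if $U_k^+$
defines the null cone, then, by the Nullstellensatz, a power of each
homogeneous $f\in\omega$ belongs to the ideal generated by $U_k^+$ in
the polynomial algebra of the matrix entries. Applying the Reynolds
operator, we see that this power belongs to $U_k^+C_{nd}$. Since
$C_{nd}$ is a finitely generated algebra, $C_{nd}/U_k^+C_{nd}$ is
finite dimensional. Homogeneous representatives of a basis of this
factor algebra generate $C_{nd}$ as a $U_k$-module.
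\end{proof}

The next example gives the lower bound. Pairs of this kind are known
as examples of irreducible spaces of nilpotent matrices, see Mathes,
Omladi\v{c} and Radjavi \cite{MOR}. As usual, $E_{ij}$ are the matrix
units.

\begin{lemma}\label{example}
Let $n\geq 2$, let the characteristic be different from $2$, and let
\[
a=E_{12}+E_{23}+\cdots+E_{n-1,n},\quad b=E_{n-1,1}-E_{n2}.
\]
Then $\sigma_j(w)=0$ for every product $w$ of $l$ factors equal to $a$
or $b$, whenever $1\leq jl\leq 2n-3$. On the other hand,
$\tr((a^{n-2}b)^2)=2$, and the pair $(a,b)$ is not nilpotent.
\end{lemma}

\begin{proof}
We grade the matrix algebra by giving $E_{ij}$ weight $j-i$. Then $a$
and $b$ have weights $1$ and $2-n$. A product of nonzero weight is
strictly triangular. A product of weight 0 with $p$ factors $b$ has
$p(n-2)$ factors $a$, and so has length $p(n-1)$. Hence the only case
to consider is $j=p=1$. Then $w$ is a cyclic permutation of
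\[
a^{n-2}b=(E_{1,n-1}+E_{2n})(E_{n-1,1}-E_{n2})=E_{11}-E_{22}.
\]
This matrix has trace 0 and its square has trace 2.
\end{proof}

\section{Matrices over anticommuting Laurent polynomials}

In this section $K$ is algebraically closed, of any characteristic
different from 2. We fix $q\geq 1$ and put $m=2^q$. Let $K^m$ have a
basis $e_{\lambda}$ indexed by $\lambda\in{\mathbb F}_2^q$. For
$g=(\mu,\nu)$ in the group $G={\mathbb F}_2^q\times{\mathbb F}_2^q$ we
define $u_g\in M_m(K)$ by
\[
u_ge_{\lambda}=(-1)^{\nu\cdot\lambda}e_{\lambda+\mu}.
\]
Direct computation gives
\begin{equation}\label{commutation}
u_gu_h=\pm u_{g+h},\quad
u_hu_gu_h^{-1}=(-1)^{\langle h,g\rangle}u_g,
\end{equation}
where
$\langle(\mu,\nu),(\mu',\nu')\rangle=\mu\cdot\nu'+\mu'\cdot\nu$ is a
nondegenerate bilinear form on $G$. The $m^2$ matrices $u_g$ are
eigenvectors of the conjugation action of $G$, with pairwise different
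characters. Hence they form a basis of $M_m(K)$. The $m$ matrices
$u_{(0,\nu)}$ form a basis of the diagonal matrices. We write $u_g$
also for the operator $u_g\otimes 1$ on $K^m\otimes K^n=K^{mn}$.

\begin{lemma}\label{divisibility}
Let $g\in G$ and let $W$ be a subspace of $K^{mn}$ which is invariant
under all $u_h$ with $\langle h,g\rangle=0$. Then $\dim(W)$ is
divisible by $m/2$.
\end{lemma}

\begin{proof}
By (\ref{commutation}), these $u_h$ span the centralizer $Z$ of $u_g$
in $M_m(K)$. Hence $W$ is a unital $Z$-module. If $g=0$, then
$Z=M_m(K)$. Let $g\not=0$. Since $u_g^2=\pm 1$, the matrix $u_g$ is
diagonalizable with eigenvalues $\pm\varepsilon$, $\varepsilon\not=0$.
By (\ref{commutation}), it is conjugate to $-u_g$, and both eigenvalues
have multiplicity $m/2$. Thus $Z\cong M_{m/2}(K)\times M_{m/2}(K)$. In
both cases the dimensions of the simple $Z$-modules are divisible by
$m/2$.
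\end{proof}

We order ${\mathbb Q}^{2q}$ lexicographically and denote by $\Omega$
the field of Hahn series
\[
f=\sum_{\alpha\in{\mathbb Q}^{2q}}c_{\alpha}t^{\alpha},\quad
c_{\alpha}\in K,
\]
with well ordered support. Since $K$ is algebraically closed and
${\mathbb Q}^{2q}$ is divisible, $\Omega$ is algebraically closed, see
Mac Lane \cite{ML}. The least element $v(f)$ of the support defines a
valuation on $\Omega$. Let ${\mathcal O}=\{f\mid v(f)\geq 0\}$ be the
valuation ring. The residue of $f\in{\mathcal O}$ is
$\overline{f}=c_0\in K$.

Every group homomorphism $\chi:{\mathbb Q}^{2q}\to K^{\ast}$ defines
an automorphism of $\Omega$, denoted by the same letter:
\[
\chi\left(\sum c_{\alpha}t^{\alpha}\right)
=\sum\chi(\alpha)c_{\alpha}t^{\alpha}.
\]
It preserves the valuation and the residues. We apply it entrywise to
vectors and matrices.

For a subspace $V$ of $\Omega^{mn}$, let $\overline{V}\subseteq K^{mn}$
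be the space of residues of the vectors in $V\cap{\mathcal O}^{mn}$.
We shall need the following standard fact.

\begin{lemma}\label{reduction}
For every subspace $V$ of $\Omega^{mn}$ we have
$\dim_K(\overline{V})=\dim_{\Omega}(V)$.
\end{lemma}

\begin{proof}
Write a basis of $V$ as the columns of a matrix and choose a maximal
minor of least valuation. Changing the basis, we may assume that the
corresponding submatrix is the identity. Then all maximal minors
belong to $\mathcal O$. Every entry outside the submatrix is, up to a
sign, such a minor. Hence the new basis is an $\mathcal O$-basis of
$V\cap{\mathcal O}^{mn}$, and its residues are linearly independent.
\end{proof}

For $\alpha\in{\mathbb Z}^{2q}$ we define $u_{\alpha}$ and
$\langle h,\alpha\rangle$ by reducing $\alpha$ modulo 2. Let
\[
D=\sum_{\alpha\in{\mathbb Z}^{2q}}K\,t^{\alpha}u_{\alpha}
\subset M_m(\Omega).
\]
By (\ref{commutation}), $D$ is a $K$-algebra. It is an algebra of
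Laurent polynomials in $2q$ variables, any two of which commute or
anticommute. We consider $D\otimes_KM_n(K)$ as a subalgebra of
$M_{mn}(\Omega)$. If $h\in G$ and
$\chi(\alpha)=(-1)^{\langle h,\alpha\rangle}$ for all
$\alpha\in{\mathbb Z}^{2q}$, then (\ref{commutation}) implies
\begin{equation}\label{twist}
\chi(X)=u_hXu_h^{-1},\quad X\in D\otimes_KM_n(K).
\end{equation}

The following proposition is the key step of the paper.

\begin{proposition}\label{key}
Let $X\in D\otimes_KM_n(K)$ have exactly $s\geq 1$ nonzero eigenvalues
in $\Omega$, counted with their algebraic multiplicities. Then
$\sigma_j(X)\not=0$ for some $j$ with $1\leq j\leq 2s/m$.
\end{proposition}

\begin{proof}
Let $\delta\in{\mathbb Q}^{2q}$ be the least valuation of a nonzero
eigenvalue of $X$, and let $Y=t^{-\delta}X$. All eigenvalues of $Y$
belong to $\mathcal O$, and at least one has nonzero residue. For
$c\in K^{\ast}$, let $V_c\subseteq\Omega^{mn}$ be the sum of the
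generalized eigenspaces of $Y$ for the eigenvalues with residue $c$.
We claim that
\begin{equation}\label{multiplicities}
\dim(V_c)=\frac{m}{2}s_c,\quad s_c\in{\mathbb Z}.
\end{equation}

The group ${\mathbb Z}\delta\cap{\mathbb Z}^{2q}$ is cyclic. Let
$\beta$ be a generator, with $\beta=0$ if $\delta=0$. Take any $h\in G$
with $\langle h,\beta\rangle=0$. Then
\[
\chi(\alpha+i\delta)=(-1)^{\langle h,\alpha\rangle},\quad
\alpha\in{\mathbb Z}^{2q},\ i\in{\mathbb Z},
\]
is a well defined homomorphism from
${\mathbb Z}^{2q}+{\mathbb Z}\delta$ to $K^{\ast}$. Since $K^{\ast}$ is
divisible, $\chi$ extends to ${\mathbb Q}^{2q}$. The corresponding
automorphism of $\Omega$ fixes $t^{\delta}$, and (\ref{twist}) gives
$\chi(Y)=u_hYu_h^{-1}$. Therefore the semilinear bijection
\[
T:\Omega^{mn}\to\Omega^{mn},\quad T(\xi)=u_h^{-1}\chi(\xi),
\]
commutes with $Y$. It sends the generalized eigenspace of an
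eigenvalue $\theta$ onto that of $\chi(\theta)$. Since $\theta$ and
$\chi(\theta)$ have the same residue, $T(V_c)=V_c$. Moreover, $T$
preserves ${\mathcal O}^{mn}$ and acts on the residues as
$u_h^{-1}=\pm u_h$. Hence $\overline{V_c}$ is invariant under $u_h$.
This holds for all $h$ orthogonal to $\beta$, and
(\ref{multiplicities}) follows from Lemmas \ref{divisibility} and
\ref{reduction}.

The polynomial $\det(1-zY)$ has coefficients in $\mathcal O$. By
(\ref{multiplicities}), its residue is
\[
\overline{\det(1-zY)}=p(z)^{m/2},\quad
p(z)=\prod_{c\in K^{\ast}}(1-cz)^{s_c}.
\]
We have $1\leq\sum\dim(V_c)\leq s$, and so $1\leq\deg(p)\leq 2s/m$.
Write
\[
p(z)=1+p_jz^j+\cdots,\quad p_j\not=0,\quad 1\leq j\leq 2s/m,
\]
where the omitted terms have degree $>j$. The coefficient of $z^j$ in
$p(z)^{m/2}$ is $(m/2)p_j$. It is not zero, because $m/2$ is a power
of 2. Hence $\sigma_j(Y)\not=0$ and
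$\sigma_j(X)=t^{j\delta}\sigma_j(Y)\not=0$.
\end{proof}

Now we construct the matrices to which Proposition \ref{key} will be
applied.

\begin{proposition}\label{construction}
Let $(a_1,\ldots,a_d)$ be a nonnilpotent tuple in $M_n(K)$ such that
all $K$-linear combinations of the $a_i$ have rank $\leq r$. If $m=2^q$
is sufficiently large, then there exist $M_1,\ldots,M_d\in D$ such that
\[
X=M_1\otimes a_1+\cdots+M_d\otimes a_d
\]
is not nilpotent and has rank $\leq mr$ over $\Omega$.
\end{proposition}

\begin{proof}
By the theorem of Levitzki, there is a nonnilpotent product
$b_1\cdots b_l$ with $b_1,\ldots,b_l\in\{a_1,\ldots,a_d\}$. Let
$m\geq l$. We introduce commuting variables $y_{\alpha}$ and
$y_{\beta i}$, where $\alpha\in\{0,1\}^{2q}$,
$\beta\in\{0\}^q\times\{0,1\}^q$, $i=1,\ldots,d$, and put
\[
P=\sum_{\alpha}y_{\alpha}u_{\alpha}\otimes 1,\quad
Q=\sum_{\beta,i}y_{\beta i}u_{\beta}\otimes a_i.
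\]
When the variables take values in $K$, the matrix $P$ runs over
$M_m(K)\otimes 1$, and $Q$ runs over all block diagonal matrices whose
$m$ blocks are linear combinations of the $a_i$. Numbering the basis
of $K^m$ by $1,\ldots,m$, we may specialize
\[
P=(E_{12}+\cdots+E_{l-1,l}+E_{l1})\otimes 1,\quad
Q=\text{\rm diag}(b_l,b_1,\ldots,b_{l-1},0,\ldots,0).
\]
Then $(PQ)^l$ is block diagonal with first block $b_1\cdots b_l$, and
$PQ$ is not nilpotent. Hence, for some $k\geq 1$, the polynomial
$\sigma_k(PQ)$ in the variables $y_{\alpha},y_{\beta i}$ is not zero.

We substitute
\[
y_{\alpha}=c_{\alpha}t^{\alpha},\quad
y_{\beta i}=c_{\beta i}t^{\beta}.
\]
The result is a nonzero polynomial in $c_{\alpha},c_{\beta i}$ with
coefficients in $\Omega$. Since $K$ is infinite, it does not vanish
for suitable $c_{\alpha},c_{\beta i}\in K$. For this choice
$P\in D\otimes 1$ and $Q\in\sum D\otimes a_i$. Thus $X=PQ$ has the
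required form and is not nilpotent.

The minors of order $r+1$ of $\sum z_ia_i$ vanish for all $z_i\in K$,
and hence for all $z_i\in\Omega$. Each diagonal block of $Q$ is such a
linear combination. Therefore $Q$ and $X$ have rank $\leq mr$.
\end{proof}

\section{Main results}

We begin with the estimate in terms of the rank.

\begin{theorem}\label{rank}
Let $K$ be algebraically closed, of characteristic different from $2$.
Let $a=(a_1,\ldots,a_d)$ be a nonnilpotent tuple in $M_n(K)$ such that
all linear combinations of the $a_i$ have rank $\leq r$. Then there
exists a homogeneous invariant $f$ of degree $j$, $1\leq j\leq 2r$,
with $f(a)\not=0$. In characteristic $0$ one may take
$f=\tr(X_{i_1}\cdots X_{i_j})$.
\end{theorem}

\begin{proof}
Let $X=\sum M_i\otimes a_i$ be as in Proposition \ref{construction}.
The number $s$ of its nonzero eigenvalues satisfies $1\leq s\leq mr$.
By Proposition \ref{key}, the least $j\geq 1$ with $\sigma_j(X)\not=0$
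satisfies $j\leq 2r$.

Let $Z_1,\ldots,Z_d$ be generic $m\times m$ matrices. We expand
\[
\sigma_j(Z_1\otimes X_1+\cdots+Z_d\otimes X_d)
\]
as a polynomial in the entries of the $Z_i$. Its coefficients are
homogeneous of degree $j$ in the entries of the $X_i$ and are invariant
under simultaneous conjugation of the $X_i$. The substitution
$Z_i=M_i$, $X_i=a_i$ gives $\sigma_j(X)\not=0$. Hence one of the
coefficients does not vanish at $a$. In characteristic 0 we obtain
from (\ref{Newton}) that
\[
0\not=\tr(X^j)=\sum_{i_1,\ldots,i_j}\tr(M_{i_1}\cdots M_{i_j})
\tr(a_{i_1}\cdots a_{i_j}),
\]
and one of the traces $\tr(a_{i_1}\cdots a_{i_j})$ is not zero.
\end{proof}

\begin{theorem}\label{main}
Let $n,d\geq 2$.

{\rm (i)} Over a field of characteristic $0$, the algebra $C_{nd}$ is
a finitely generated $U_k$-module if and only if $k\geq 2n-2$, i.e.,
\[
\gamma(n,d)=2n-2.
\]

{\rm (ii)} Over an algebraically closed field of characteristic
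different from $2$, the homogeneous invariants of degree $1,\ldots,k$
define the null cone if and only if $k\geq 2n-2$.
\end{theorem}

\begin{proof}
In characteristic 0 the invariants of degree $\leq k$ belong to $U_k$.
Hence, by Lemma \ref{Hilbert}, it is sufficient to prove (ii).

Let $(a_1,\ldots,a_d)$ be a nonnilpotent tuple. If some linear
combination $\sum c_ia_i$ is invertible, then the invariant
$\det(\sum c_iX_i)$ of degree $n\leq 2n-2$ does not vanish at this
tuple. Otherwise all linear combinations have rank $\leq n-1$, and
Theorem \ref{rank} gives a nonvanishing invariant of positive degree
$\leq 2n-2$.

For the converse, we consider the nonnilpotent tuple $(a,b,0,\ldots,0)$,
where $a,b$ are from Lemma \ref{example}. The algebra of invariants is
generated by the elements $\sigma_j(X_{i_1}\cdots X_{i_l})$ of degree
$jl$. (In positive characteristic this is the theorem of Donkin
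\cite{Do}.) By Lemma \ref{example}, all homogeneous invariants of
degree $1,\ldots,2n-3$ vanish at this tuple.
\end{proof}

\begin{remark}
The bound $2r$ in Theorem \ref{rank} is sharp for every $r\geq 2$.
Indeed, take the pair $a,b$ of Lemma \ref{example} with $n=r+1$. Since
$n\leq 2n-3$, the determinants of all linear combinations of $a$ and
$b$ vanish, and the ranks are $\leq r$. The first nonvanishing
invariant of positive degree has degree $2n-2=2r$. Our proof does not
cover characteristic 2.
\end{remark}

The degrees of the module generators in Theorem \ref{main} (i) can be
bounded independently of $d$. This gives information on the relations
between the generators of $C_{nd}$.

\begin{corollary}\label{relations}
For every $n\geq 2$ there exists $e=e(n)$ such that, for all $d$:

{\rm (i)} The $U_{2n-2}$-module $C_{nd}$ is generated in degree $\leq e$.

{\rm (ii)} $C_{nd}^{(N)}\subseteq\omega^k$ whenever $N\geq(2n-2)k+e$.

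{\rm (iii)} Every homogeneous $f\in C_{nd}$ of degree $>2n-2$, in
particular every minimal generator of such a degree, satisfies a monic
relation with coefficients in $U_{2n-2}$, and $f^p\in\omega^{p+1}$ for
$p=e+2n-2$.
\end{corollary}

\begin{proof}
The algebra $B_d=C_{nd}/U_{2n-2}^+C_{nd}$ is a polynomial
$GL_d$-module and a subquotient of the symmetric algebra of
$K^{n^2}\otimes K^d$. By the Cauchy formula, its irreducible components
correspond to partitions with at most $n^2$ parts. Hence its highest
weight vectors are images of invariants which depend on the first
$\min(d,n^2)$ matrices only. By Theorem \ref{main}, $B_{n^2}$ is finite
dimensional. Let $e$ be its top degree. Then $B_d$ has no highest weight
vectors of degree $>e$ for $d\geq n^2$. For $d<n^2$, it is a homomorphic
image of $B_{n^2}$. This proves (i).

By (i), $C_{nd}^{(N)}$ is spanned by products of one invariant of
degree $\leq e$ and at least $(N-e)/(2n-2)$ traces. This gives (ii).
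The monic relation in (iii) exists by (i). Finally,
$\deg(f^p)\geq(2n-1)p=(2n-2)(p+1)+e$, and we apply (ii).
\end{proof}

In the language of the Razmyslov--Procesi theory, the result takes the
following form. Let $k_n(N)$ be the largest $k$ such that the image of
$KS_N$ in $\text{\rm End}((K^n)^{\otimes N})$ is spanned by the
permutations with at least $k$ cycles, fixed points included.
Equivalently, $N-k_n(N)$ is the least $l$ such that this image is
spanned by the products of at most $l$ transpositions.

\begin{corollary}\label{permutations}
For all $n\geq 2$ and $N\geq 1$,
\[
\frac{N-e(n)}{2n-2}\leq k_n(N)\leq\frac{N}{2n-2}+2n-3.
\]
\end{corollary}

\begin{proof}
With a permutation of $S_N$ we associate the product of the traces
$\tr(X_{i_1}\cdots X_{i_l})$ over its cycles $(i_1\ldots i_l)$. This
identifies the image of $KS_N$ with the multilinear component of
$C_{nN}^{(N)}$, see \cite{P, DF}. By Corollary \ref{relations} (i),
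this component is spanned by products of at least $(N-e)/(2n-2)$
traces, and we obtain the lower bound.

Let $N=(2n-2)p$, $p\geq 1$, and assume that $k_n(N)>p$. Every invariant
of degree $N$ is a linear combination of specializations of multilinear
ones. Hence $\tr((X_1^{n-2}X_2)^2)^p$ is a linear combination of
products of more than $p$ traces. Each such product has a factor of
degree $\leq 2n-3$ and vanishes at the pair of Lemma \ref{example}.
This is impossible, since the value of our invariant there is $2^p$.
Thus $k_n((2n-2)p)\leq p$.

If $f(X_1,\ldots,X_N)$ is multilinear, we express $f\cdot\tr(X_{N+1})$
by products of at least $k_n(N+1)$ traces and replace $X_{N+1}$ with
the identity matrix. This shows that $k_n(N+1)\leq k_n(N)+1$. Together
with the trivial inequality $k_n(N)\leq N$ for $N<2n-2$, it gives the
upper bound.
\end{proof}

Finally, we give a quantitative version over the complex numbers, in
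the spirit of the inequalities of Bochi \cite{B}. For a nonempty bounded
set $S\subset M_n({\mathbb C})$, let
\[
\rho(S)=\lim_{l\to\infty}\ \sup_{a_i\in S}\Vert a_1\cdots a_l\Vert^{1/l},
\quad
\tau_k(S)=\max_{1\leq l\leq k}\ \sup_{a_i\in S}
\vert\tr(a_1\cdots a_l)\vert^{1/l}.
\]
The number $\rho(S)$ is the joint spectral radius of $S$.

\begin{corollary}\label{radius}
For every $n\geq 2$ there exists $c(n)>0$ such that, for all nonempty
bounded sets $S\subset M_n({\mathbb C})$,
\[
\frac{1}{n}\tau_{2n-2}(S)\leq\rho(S)\leq c(n)\,\tau_{2n-2}(S).
\]
There is no such upper bound in terms of $\tau_{2n-3}(S)$.
\end{corollary}

\begin{proof}
The first inequality holds because the eigenvalues of a product of $l$
elements of $S$ have absolute value $\leq\rho(S)^l$. By homogeneity,
for the second one it is sufficient to bound $\rho(S)$ when
$\tau_{2n-2}(S)\leq 1$. By Theorem \ref{main}, each
$\tr(X_1\cdots X_l)$, $l\leq n^2$, satisfies a fixed monic equation
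over $U_{2n-2}$. Hence its values on $S$ are bounded in terms of $n$.
By the theorem of Razmyslov \cite{R}, see also \cite{DF}, the product
$X_1\cdots X_{n^2}$ is a linear combination of shorter products, with
coefficients which are polynomials in traces of degree $\leq n^2$.
Therefore the supremum $R_l$ of the norms of the products of at most
$l$ elements of $S$, including the empty product, satisfies
$R_l\leq c(n)R_{l-1}$ for $l\geq n^2$ and a suitable $c(n)\geq 1$. Thus
$\rho(S)\leq c(n)$. For the pair of Lemma \ref{example} we have
$\tau_{2n-3}=0$ and $\rho>0$.
\end{proof}

\begin{thebibliography}{VGSA}

\bibitem[AP]{AP}
S. Abeasis, M. Pittaluga,
On a minimal set of generators for the invariants of $3\times 3$ matrices,
Comm. Algebra {\bf 17} (1989), 487--499.

\bibitem[A]{A}
S.A. Amitsur,
On central division algebras,
Israel J. Math. {\bf 12} (1972), 408--420.

\bibitem[BD]{BD}
F. Benanti, V. Drensky,
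Defining relations of minimal degree of the trace algebra of $3\times 3$ matrices,
J. Algebra {\bf 320} (2008), 756--782.

\bibitem[B]{B}
J. Bochi,
Inequalities for numerical invariants of sets of matrices,
Linear Algebra Appl. {\bf 368} (2003), 71--81.

\bibitem[De]{De}
H. Derksen,
Polynomial bounds for rings of invariants,
Proc. Amer. Math. Soc. {\bf 129} (2001), 955--963.

\bibitem[DM1]{DM1}
H. Derksen, V. Makam,
Polynomial degree bounds for matrix semi-invariants,
Adv. Math. {\bf 310} (2017), 44--63.

\bibitem[DM2]{DM2}
H. Derksen, V. Makam,
Algorithms for orbit closure separation for invariants and semi-invariants of matrices,
Algebra Number Theory {\bf 14} (2020), 2791--2813.

\bibitem[Do]{Do}
S. Donkin,
Invariants of several matrices,
Invent. Math. {\bf 110} (1992), 389--401.

\bibitem[DF]{DF}
V. Drensky, E. Formanek,
Polynomial Identity Rings,
Birkh\"auser, Basel, 2004.

\bibitem[EGT]{EGT}
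F. Eshmatov, X. Garc\'{\i}a-Mart\'{\i}nez, R. Turdibaev,
Noncommutative Poisson structure and invariants of matrices,
Adv. Math. {\bf 469} (2025), 110212.

\bibitem[G]{G}
D. Goel,
Improving Razmyslov's (1974) bound: the Nagata--Higman index is at most $n^2-2$ for $n\geq 3$,
arXiv:2611.26641.

\bibitem[H]{H}
T. Hoge,
A presentation of the trace algebra of three $3\times 3$ matrices,
J. Algebra {\bf 358} (2012), 257--268.

\bibitem[IQS]{IQS}
G. Ivanyos, Y. Qiao, K.V. Subrahmanyam,
Non-commutative Edmonds' problem and matrix semi-invariants,
Comput. Complexity {\bf 26} (2017), 717--763.

\bibitem[K]{K}
E.N. Kuzmin,
On the Nagata--Higman theorem (Russian),
in: Mathematical Structures, Computational Mathematics, Mathematical Modelling,
Sofia, 1975, 101--107.

\bibitem[ML]{ML}
S. Mac Lane,
The universality of formal power series fields,
Bull. Amer. Math. Soc. {\bf 45} (1939), 888--890.

\bibitem[MOR]{MOR}
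B. Mathes, M. Omladi\v{c}, H. Radjavi,
Linear spaces of nilpotent matrices,
Linear Algebra Appl. {\bf 149} (1991), 215--225.

\bibitem[Pp]{Pp}
C.J. Pappacena,
An upper bound for the length of a finite-dimensional algebra,
J. Algebra {\bf 197} (1997), 535--545.

\bibitem[Pz]{Pz}
A. Paz,
An application of the Cayley--Hamilton theorem to matrix polynomials in several variables,
Linear Multilinear Algebra {\bf 15} (1984), 161--170.

\bibitem[P]{P}
C. Procesi,
The invariant theory of $n\times n$ matrices,
Adv. Math. {\bf 19} (1976), 306--381.

\bibitem[RR]{RR}
H. Radjavi, P. Rosenthal,
Simultaneous Triangularization,
Springer, New York, 2000.

\bibitem[R]{R}
Yu.P. Razmyslov,
Trace identities of full matrix algebras over a field of characteristic zero (Russian),
Izv. Akad. Nauk SSSR Ser. Mat. {\bf 38} (1974), 723--756.

\bibitem[RY]{RY}
Z. Reichstein, B. Youssin,
Conditions satisfied by characteristic polynomials in fields and division algebras,
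J. Pure Appl. Algebra {\bf 166} (2002), 165--189.

\bibitem[S]{S}
Ya. Shitov,
An improved bound for the lengths of matrix algebras,
Algebra Number Theory {\bf 13} (2019), 1501--1507.

\bibitem[T]{T}
Y. Teranishi,
The ring of invariants of matrices,
Nagoya Math. J. {\bf 104} (1986), 149--161.

\bibitem[VGSA]{VGSA}
I. Vorotnikov, N. Glebskii, A. Shipova, I. Afanasev,
A linear upper bound in Paz's length conjecture,
arXiv:2612.41381.

\end{thebibliography}

\end{document}
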